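\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{fact}{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\epsilon}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Imag}{\operatorname{Im}}
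\newcommand{\hF}{h_{\operatorname{Fal}}}

\begin{document}
\title[Torsion on CM Abelian Varieties Over Real Fields]{The Growth of Torsion on CM Abelian Varieties Over Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the exponent of growth of the torsion subgroups of abelian varieties with complex multiplication (CM) over real number fields and over number fields of odd degree. If $F$ has degree $d$ and contains no imaginary quadratic field, then a $g$-dimensional CM abelian variety over $F$ has $O_{g,\eps}(d^{2g/3+\eps})$ rational torsion points. The exponent $\frac{2g}{3}$ is best possible, even for odd $d$. Nothing is assumed about the endomorphism ring, the CM type or the polarization. For $g=1$ this gives the exponent in a problem of Clark and Pollack, who treated maximal orders. We also bound the torsion subgroup of an arbitrary abelian variety in terms of its dimension, its Faltings height and the proportion of real embeddings of the ground field.
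\end{abstract}

\maketitle
\tableofcontents

\noindent
Number fields are subfields of $\C$. A number field $F$ has ring of integers $\OO_F$, discriminant $\Delta_F$ and absolute Galois group $\fg_F$, and $\OO_{F,\ell} = \OO_F \otimes \Z_{\ell}$. We call $F$ \textbf{real} if it has at least one real place. An abelian variety $A_{/F}$ of dimension $g$ has \textbf{CM} if $\End(A_{/\overline{F}}) \otimes \Q$ contains a commutative semisimple algebra of dimension $2g$. The stable Faltings height is $\hF$. The letter $\eps$ denotes an arbitrarily small positive number, not always the same one. Constants implied by $\ll$ depend only on $\eps$ and the dimension, and \textbf{bounded} means bounded in terms of the dimension. We often use that $c^{\omega(N)} \ll N^{\eps}$ for bounded $c$, where $\omega(N)$ counts the primes dividing $N$.

\section{Introduction}

\subsection{Motivation}
\textbf{} \\ \\ \noindent
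How much torsion a CM elliptic curve can have depends on whether the ground field contains the CM field.

\begin{thm}
\label{OLD}
Let $F$ be a number field of degree $d \geq 3$, and let $E_{/F}$ be an elliptic curve with CM by an order in the imaginary quadratic field $K$. \\
a) (Clark--Pollack \cite{CP15}) We have $\# E(F)[\tors] \ll d \log \log d$. \\
b) (Bourdon--Clark--Pollack \cite{BCP17}) If $d$ is odd, then $\# E(F)[\tors] \ll d^{2/3+\eps}$. \\
c) (Clark--Pollack \cite[\S 6.2]{CP17}) If $K \not\subset F$ and the order is maximal, then $\# E(F)[\tors] \ll d^{2/3+\eps}$.
\end{thm}
\noindent
None of these exponents can be lowered. Parts b) and c) rest on the structure of torsion over fields not containing $K$, as worked out by Aoki \cite{Ao95} and by Bourdon, Clark and Stankewicz \cite{BCS17}. The upper order of $\# E(F)[\tors]$ for $K \not\subset F$ and arbitrary orders was left unresolved in \cite{CP17}. (Bourdon and Clark have since computed the least degrees of torsion points for each order \cite{BC20b}, but we have not seen the exponent deduced from their formulas.)
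\\ \\
Much less has been published in dimension $g \geq 2$. By work of Silverberg \cite{Si88}, sharpened by Gaudron and R\'emond \cite{GR18}, a rational torsion point on a CM abelian variety in degree $d$ has order $\ll d^{1+\eps}$. Hence the torsion subgroup has order $\ll d^{2g+\eps}$. Ratazzi \cite{Ra07} found the exact exponent of growth when $A$ is \emph{fixed} and $F$ ranges over all finite extensions of a field of definition. But a fixed variety cannot reveal the uniform behavior over real fields: for a fixed CM elliptic curve the exponent over fields not containing $K$ is $\frac{1}{2}$, not $\frac{2}{3}$ \cite[\S 5]{CP17}. The excess comes from primes which ramify in a varying CM field.

\begin{ques}
\label{QUES}
Fix $g \geq 1$. What is the least $\alpha$ such that $\# A(F)[\tors] \ll [F:\Q]^{\alpha + \eps}$ for all $g$-dimensional CM abelian varieties over all number fields $F$ of odd degree? Over all real number fields? Over all number fields without an imaginary quadratic subfield?
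\end{ques}

\subsection{The Main Results}
\textbf{} \\ \\ \noindent
The three parts of Question \ref{QUES} have the same answer.

\begin{thm}(Two-Thirds Theorem)
\label{MAIN}
Let $g \in \Z^+$ and $\eps > 0$. \\
a) There is a constant $C(g,\eps)$ with the following property. If $F$ is a number field of degree $d$ containing no imaginary quadratic field and $A_{/F}$ is a CM abelian variety of dimension $g$, then
\[ \# A(F)[\tors] \leq C(g,\eps) \, d^{\frac{2g}{3} + \eps}. \]
b) For infinitely many odd $d$ there are a number field $F$ of degree $d$ and a CM abelian variety $A_{/F}$ of dimension $g$ with $\# A(F)[\tors] \geq d^{\frac{2g}{3} - \eps}$.
\end{thm}
\noindent
Part a) is a special case of a bound which holds over every number field. It shows that a larger exponent can only be caused by elliptic factors whose CM field lies in the ground field. Write $A_{/\overline{F}}$, up to isogeny, as a product of simple abelian varieties. Let $k(A/F)$ be the number of factors, counted with multiplicity, which are elliptic curves with CM field contained in $F$.

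\begin{thm}(Elliptic Factor Theorem)
\label{FACTOR}
Let $A_{/F}$ be a CM abelian variety of dimension $g$ over a number field of degree $d$, and let $k = k(A/F)$. Then
\[ \# A(F)[\tors] \ll d^{\frac{2g+k}{3} + \eps}. \]
\end{thm}
\noindent
Taking $g = 1$ and $k = 0$ removes the hypothesis on the order from Theorem \ref{OLD}c). The exponent is optimal for $k = 0$ and for $k = g$; we do not claim that it is optimal in between. The constants are ineffective.
\\ \\
One can do better when $F$ has many real places, and for this no CM is needed.

\begin{thm}(Real Places Theorem)
\label{REAL}
Let $F$ be a number field of degree $d$ with $r \geq 1$ real places, and let $A_{/F}$ be an abelian variety of dimension $g$. \\
a) We have
\[ \# A(F)[\tors] \ll \left( \frac{d}{r} \, \max\left(1, \hF(A), \log \frac{d}{r} \right) \right)^{2g}. \]
b) If $A$ has CM, then $\# A(F)[\tors] \ll d^{\eps} \min(d^{1/3}, d/r)^{2g}$. \\
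c) In neither bound can the exponent of $d/r$ be lowered.
\end{thm}
\noindent
For totally real $F$ the bound in part a) does not involve the degree. In that case finiteness of torsion over the union of all totally real fields is due to Zhang \cite{Zh98}, and the bound for $g = 1$ is due to Baker and Petsche \cite{BP05}.
\\ \\
Let us explain the proof of Theorem \ref{FACTOR}. Class field theory bounds $d$ below by the product of a class number and a local index at each prime dividing $\# A(F)[\tors]$. This factorization is familiar from the study of Galois orbits of special points \cite{UY14}. At a ramified prime the local index may be too small, and the class number has to make up the difference. In dimension one Siegel's theorem does so. For a simple CM variety of dimension $n \geq 2$ with CM field $K$, the relevant class number is that of the image of the reflex norm, which the Brauer--Siegel theorem does not control. Tsimerman \cite{Ts18} bounded it below by an unspecified positive power of $|\Delta_K|$. We show that the local indices fall short by at most $|\Delta_K|^{1/2n}$, and that the period theorem, applied to one well-chosen CM lattice, supplies this very power.

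\subsection{The Plan of the Paper}
\textbf{} \\ \\ \noindent
In \S 2 we recall the CM theory that we need and show how to pass to maximal orders. In \S 3 we bound the class number, and in \S 4 the local indices.
\\ \\
Theorems \ref{FACTOR} and \ref{MAIN} are proved in \S 5. Simple factors of dimension at least two are treated in \S 5.1, and forms of powers of an elliptic curve in \S 5.2.
\\ \\
In \S 6 we prove Theorem \ref{REAL} by comparing real and imaginary periods.

\section{Reflex Norms and Fields of Definition}

\subsection{Basics on CM Abelian Varieties}
\textbf{} \\ \\ \noindent
Let $K$ be a CM field of degree $2n$, with Galois closure $M$. Put $G = \Gal(M/\Q)$ and $\Sigma = \Hom(K,M)$, and let $\Phi \subset \Sigma$ be a CM type. For $\gamma \in G$ let $u_{\gamma}: \Sigma \to \{0,1\}$ be the characteristic function of $\gamma \Phi$. If $c \in G$ is complex conjugation, then $u_{c \gamma} = 1 - u_{\gamma}$. The type $\Phi$ is \textbf{primitive} if the functions $u_{\gamma}$ separate the points of $\Sigma$.

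The \textbf{reflex norm} and \textbf{reflex trace} are the maps $M \to K$ given by
\[ N_{\Phi}(x) = \prod_{\gamma|_K \in \Phi} \gamma^{-1}(x), \qquad \Tr_{\Phi}(x) = \sum_{\gamma|_K \in \Phi} \gamma^{-1}(x). \]
With respect to integral bases they are polynomial maps over $\Z$, so they extend to maps $\OO_M \otimes R \to \OO_K \otimes R$ for every ring $R$. For $\sigma \in \Sigma$ we have
\begin{equation}
\label{TRACE}
\sigma(\Tr_{\Phi} x) = \sum_{\gamma \in G} u_{\gamma}(\sigma) \gamma(x).
\end{equation}
The reflex norm takes units into the $\Q$-torus $\TT$ with
\[ \TT(R) = \{ t \in (K \otimes R)^{\times} \mid t \overline{t} \in R^{\times} \}. \]
Let $\A_f$ be the finite adeles of $\Q$, and put $U_0 = \TT(\A_f) \cap \widehat{\OO}_K^{\times}$. Then $\TT(\Q) \cap U_0$ is the group $\mu_K$ of roots of unity in $K$. We write $s_f$ for the finite part of an idele $s$ of a number field $L$, and $[s,L]$ for its Artin symbol. For the following see \cite[\S\S 7, 8, 18]{Sh98} and \cite[\S 7]{ST68}; part d) is \cite[Thm. 2.4]{Si92}.

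\begin{fact}
\label{CM}
a) A complex abelian variety of type $(K,\Phi)$ is simple iff $\Phi$ is primitive. \\
b) Let $L \supset M$ be a number field, and let $B_{/L}$ have type $(K,\Phi)$, with the action of $K$ defined over $L$. Then $B$ is $L$-isogenous to a variety on which $\OO_K$ acts. The group $\fg_L$ acts on the rational Tate modules of $B$ through a continuous character $\rho = (\rho_{\ell}): \fg_L \to U_0$, and for every idele $s$ of $L$ we have
\[ \rho([s,L]) \cdot N_{\Phi}(N_{L/M} s_f) \in \TT(\Q). \]
c) Let $B$ be a simple polarized complex abelian variety of type $(K,\Phi)$ on which $\OO_K$ acts. Let $s$ be an idele of $M$ with $N_{\Phi}(s_f) \in \TT(\Q) U_0$. Then every automorphism of $\C$ inducing $[s,M]$ fixes the isomorphism class of the polarized variety $B$. \\
d) All endomorphisms of an abelian variety $A_{/F}$ are defined over $F(A[3])$.
\end{fact}
\noindent
For an open subgroup $U \subset U_0$, let $\mathcal{C}(U)$ be the image of the idele group of $M$ in $\TT(\A_f)/\TT(\Q)U$ under $s \mapsto N_{\Phi}(s_f)$. We define the \textbf{reflex class number}
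\[ h_{\Phi} = \# \mathcal{C}(U_0). \]
If $n = 1$, then $M = K$, $U_0 = N_{\Phi}(\widehat{\OO}_M^{\times}) = \widehat{\OO}_K^{\times}$, and $h_{\Phi}$ is the class number of $K$.

\begin{lemma}
\label{DEGREE}
Let $B_{/L}$ and $\rho$ be as in Fact \ref{CM}b), and let $U \subset U_0$ be an open subgroup containing $\rho(\fg_L)$. Then
\[ [L:\Q] \gg h_{\Phi} \cdot [N_{\Phi}(\widehat{\OO}_M^{\times}) U : U]. \]
\end{lemma}
\begin{proof}
The map onto $\mathcal{C}(U)$ kills $M^{\times}$, and by Fact \ref{CM}b) it kills the norms of ideles of $L$. So $\# \mathcal{C}(U) \leq [L:M]$ by class field theory. The kernel of the surjection $\mathcal{C}(U) \to \mathcal{C}(U_0)$ contains the image of $N_{\Phi}(\widehat{\OO}_M^{\times})$ in $U_0/\mu_K U$, and $\# \mu_K$ is bounded.
\end{proof}

\subsection{Passage to the Maximal Order}
\textbf{} \\ \\ \noindent
Let $B_{/L}$ be as in Fact \ref{CM}b), and suppose that $\OO_K$ acts on $B$. Let $\fa \subset \OO_K$ be the annihilator of the finite module $B(L)[\tors]$. Since $B(\overline{L})[\tors] \cong K/\OO_K$ as an $\OO_K$-module, the ideal $\fa \OO_{K,\ell}$ is generated by the elements $\rho_{\ell}(\gamma) - 1$ with $\gamma \in \fg_L$. We call $\fa$ the \textbf{torsion ideal} of $\rho$. For elliptic curves the next result is due to Bourdon and Clark \cite{BC20a}.

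\begin{lemma}
\label{MAXORDER}
If $A_{/L}$ is $L$-isogenous to $B^m$, then $\# A(L)[\tors] \leq (N \fa)^m$.
\end{lemma}
\begin{proof}
Fix a prime $\ell$. Let $W$ be the valuation ring of a finite unramified extension of $\Q_{\ell}$ whose residue field has more than $2n$ elements. Then $\OO = \OO_K \otimes W$ is a product of at most $2n$ discrete valuation rings. Let $J \subset \OO$ be the $W$-span of the elements $\rho_{\ell}(\gamma) - 1$, so that $J \OO = \fa \OO$. For each maximal ideal $\mathfrak{m}$ of $\OO$, the submodule $J \cap \mathfrak{m} \fa$ of $J$ is proper and contains $\ell J$. The vector space $J/\ell J$ is not a union of $2n$ proper subspaces, so some $x \in J$ generates $\fa \OO$.

We have $V_{\ell} A \cong (K \otimes \Q_{\ell})^m$, with $\fg_L$ acting through $\rho_{\ell}$. Since $x \in J$, it preserves $T_{\ell} A \otimes W$ and kills $A(L)[\ell^{\infty}] \otimes W$. The kernel of $x$ on $(V_{\ell} A/T_{\ell} A) \otimes W$ has $W$-length equal to the valuation of the determinant of $x$, which is $m \cdot v_{\ell}(N \fa)$.
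\end{proof}

\section{A Lower Bound for the Reflex Class Number}

\subsection{Periods and Heights}
\textbf{} \\ \\ \noindent
Let $(A,\LL)$ be a polarized abelian variety of dimension $n$ over a number field $L$. For an embedding $\sigma: L \hookrightarrow \C$, let $\lambda_{\sigma}$ be the length of a shortest nonzero period of $A_{\sigma}$ with respect to the Hermitian Riemann form of $\LL_{\sigma}$. We need Autissier's form of Masser's matrix lemma \cite{Au13} and Gaudron and R\'emond's form of the Masser--W\"ustholz period theorem.

\begin{thm}(\cite[Th\'eor\`emes 1.1 and 1.2]{GR14})
\label{PERIOD}
Put $\mathcal{H} = \max(1, \hF(A), \log \deg_{\LL} A)$. \\
a) We have $\sum_{\sigma} \lambda_{\sigma}^{-2} \leq 14 \, [L:\Q] \, \mathcal{H}$. \\
b) If $A$ is geometrically simple, then
\[ (\deg_{\LL} A)^{1/n} \sum_{\sigma} \lambda_{\sigma}^{-2} \leq 50 n^{2n+6} \, [L:\Q] \, \mathcal{H}. \]
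\end{thm}
\noindent
The averaged Colmez formula \cite{AGHM18}, \cite{YZ18} has the following consequence.

\begin{thm}(Tsimerman \cite[Cor. 3.3]{Ts18})
\label{HEIGHT}
If $B$ has CM by the maximal order of the CM field $K$, then $\max(1,\hF(B)) \ll |\Delta_K|^{\eps}$.
\end{thm}

\subsection{A CM Lattice With a Short Period}
\textbf{} \\ \\ \noindent
The idea of combining Theorem \ref{HEIGHT} with a transcendence estimate is Tsimerman's. He applies isogeny estimates to a pair of CM varieties. To get the exponent we need, we use the single lattice $\OO_K$, in which the vector $1$ is very short.

\begin{prop}
\label{CLASS}
If $\Phi$ is primitive, then $h_{\Phi} \gg |\Delta_K|^{\frac{1}{2n} - \eps}$.
\end{prop}
\begin{proof}
Put $D = |\Delta_K|$ and $B = \C^{\Phi}/\Phi(\OO_K)$. The lattice $\Phi(\OO_K)$ has Euclidean covolume $2^{-n} \sqrt{D}$, and its nonzero vectors have length at least $1$. By Minkowski's second theorem there is $R$ with $1 \leq R \ll \sqrt{D}$ such that every point of $\C^{\Phi}$ is within $R$ of the lattice. Choose $\eta \in \OO_K$ with $|\varphi(\eta) - 3Ri| \leq R$ for all $\varphi \in \Phi$, and put $\xi = \eta - \overline{\eta}$. Then $\varphi(\xi) = i t_{\varphi}$ with $4R \leq t_{\varphi} \leq 8R$. The Hermitian form
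\[ H(z,w) = 2 \sum_{\varphi \in \Phi} t_{\varphi} z_{\varphi} \overline{w_{\varphi}} \]
is positive definite, and $\Imag H(\Phi(x),\Phi(y)) = -\Tr_{K/\Q}(\xi x \overline{y}) \in \Z$ for $x,y \in \OO_K$. So $H$ is the Riemann form of a polarization $\LL$, and
\[ \deg_{\LL} B = n! \sqrt{D \cdot N_{K/\Q}(\xi)} = n! \sqrt{D} \prod_{\varphi \in \Phi} t_{\varphi}. \]
Thus $(\deg_{\LL} B)^{1/n} \geq 4 R D^{1/2n}$ and $\log \deg_{\LL} B \ll \log D$, whereas
\[ H(\Phi(1),\Phi(1)) \leq 16 n R. \]

By Fact \ref{CM}c), the field of moduli of $(B,\LL)$ has degree at most $[M:\Q] h_{\Phi}$. Adding a basis of $B[3]$ multiplies this by at most $\# \GL_{2n}(\F_3)$ and removes all automorphisms. Hence $(B,\LL)$ has a model over a number field $L$ with $[L:\Q] \ll h_{\Phi}$. (After doubling the polarization, which does not affect what follows, it comes from a line bundle over $L$.) Since $B$ is simple, Theorem \ref{PERIOD}b) applies. We keep only the term coming from the inclusion $L \subset \C$ and use Theorem \ref{HEIGHT} to get
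\[ \frac{D^{1/2n}}{4n} \ll h_{\Phi} \max(1,\hF(B),\log D) \ll h_{\Phi} D^{\eps}. \qedhere \]
\end{proof}

\begin{cor}
\label{DISC}
If $B_{/L}$ is as in Fact \ref{CM}b) and is geometrically simple, then $|\Delta_K| \ll [L:\Q]^{4n}$.
\end{cor}
\begin{proof}
Take $U = U_0$ in Lemma \ref{DEGREE} and $\eps = \frac{1}{4n}$ in Proposition \ref{CLASS}.
\end{proof}

\section{The Local Index of the Reflex Norm}
\noindent
In this section $\Phi$ is primitive and $n \geq 2$. Fix a prime $\ell$ and an ideal $\fa \subset \OO_K$ of $\ell$-power norm. The \textbf{local index} $i(\fa)$ is the order of the image of $N_{\Phi}(\OO_{M,\ell}^{\times})$ in $(\OO_K/\fa)^{\times}$.

\begin{thm}(Local Index Theorem)
\label{LOCAL}
With an implied constant depending only on $n$, we have
\[ i(\fa)^{2n} \cdot \ell^{\, v_{\ell}(\Delta_K)} \gg (N \fa)^3. \]
\end{thm}
\noindent
Choose an embedding $M \hookrightarrow \overline{\Q}_{\ell}$, and let $v$ be the valuation on $\overline{\Q}_{\ell}$ with $v(\ell) = 1$. For $\sigma \in \Sigma$ put $a_{\sigma} = \min_{x \in \fa} v(\sigma x)$. Then
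\[ \fa \OO_{K,\ell} = \{ x \in \OO_{K,\ell} \mid v(\sigma x) \geq a_{\sigma} \text{ for all } \sigma \}, \qquad v(N \fa) = \sum_{\sigma \in \Sigma} a_{\sigma}. \]

\subsection{Three Embeddings Are Independent}
\textbf{} \\ \\ \noindent
The exponent $3$ comes from the following observation, a simple case of the argument behind Ribet's lower bound for the rank of a CM type \cite{Ri80}.

\begin{lemma}
\label{THREE}
Let $S \subset \Sigma$ have at most three elements. Over any field, the restrictions of the functions $u_{\gamma}$ span the space of all functions on $S$.
\end{lemma}
\begin{proof}
Suppose that $\sum_{\sigma \in S} b_{\sigma} u_{\gamma}(\sigma) = 0$ for all $\gamma$. Since $u_{\gamma} + u_{c\gamma} = 1$, we have $\sum b_{\sigma} = 0$. Let $\sigma \neq \sigma'$ lie in $S$, and choose $\gamma$ with $u_{\gamma}(\sigma) \neq u_{\gamma}(\sigma')$. One of the sets $S \cap \gamma \Phi$ and $S \cap c \gamma \Phi$ is then $\{\sigma\}$ or $\{\sigma'\}$, so $b_{\sigma} b_{\sigma'} = 0$. Thus at most one coefficient is nonzero. As their sum is zero, they all vanish.
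\end{proof}

\subsection{Small Primes}
\textbf{} \\ \\ \noindent
We first prove Theorem \ref{LOCAL} when $\ell$ is bounded. Put
\[ \Lambda = \{ x \in \ell^2 \OO_{M,\ell} \mid \Tr_{\Phi} x \in \fa \OO_{K,\ell} \}. \]
On $\ell^2 \OO_{M,\ell}$ we have $N_{\Phi}(\exp x) = \exp(\Tr_{\Phi} x)$, and $v(\exp y - 1) = v(y)$ whenever $v(y) \geq 2$. Therefore $i(\fa) \geq [\ell^2 \OO_{M,\ell} : \Lambda]$.

Let $\sigma_1,\sigma_2,\sigma_3$ be distinct embeddings with the three largest values of $a_{\sigma}$. By (\ref{TRACE}) and Lemma \ref{THREE}, the linear forms $\sigma_j \circ \Tr_{\Phi}$ are independent. Complete them to a basis of the $\Q$-span of $G$ by adding $\# G - 3$ of the forms $\gamma \in G$. The transition matrix has entries in $\{0,1\}$, so its determinant is a bounded nonzero integer. Also $v(\Delta_M)$ is bounded. Hence the determinant of our $\# G$ forms on a $\Z_{\ell}$-basis of $\Lambda$ has valuation $v([\ell^2 \OO_{M,\ell}:\Lambda]) + O(1)$. On the other hand, this valuation is at least $a_{\sigma_1} + a_{\sigma_2} + a_{\sigma_3}$ by the definition of $\Lambda$. Since $\ell$ is bounded,
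\[ i(\fa) \gg \ell^{\, a_{\sigma_1} + a_{\sigma_2} + a_{\sigma_3}} \geq (N \fa)^{3/2n}. \]

\subsection{Large Primes}
\textbf{} \\ \\ \noindent
Now suppose that $\ell > (\# G)^{\# G}$. The inertia group $I \subset G$ of $v$ is then tame, hence cyclic, say of order $e$. Let $e_{\sigma}$ be the size of the $I$-orbit of $\sigma \in \Sigma$. The function $\sigma \mapsto a_{\sigma}$ is constant on $I$-orbits, and
\[ a_{\sigma} \in \tfrac{1}{e_{\sigma}} \Z, \qquad v(\Delta_K) = \sum_{\sigma \in \Sigma} \left( 1 - \frac{1}{e_{\sigma}} \right). \]
We cut $\fa$ into layers. For an integer $t \geq 0$ put
\[ \nu_t(\sigma) = \min(1,\max(0,a_{\sigma} - t)), \qquad \fa_t = \{ x \in \OO_{K,\ell} \mid v(\sigma x) \geq \nu_t(\sigma) \text{ for all } \sigma \}. \]
Let $r_t$ be the $\F_{\ell}$-dimension of the image of $\Tr_{\Phi}: \OO_{M,\ell} \to \OO_{K,\ell}/\fa_t$, and put
\[ m_t = \sum_{\sigma \in \Sigma} \nu_t(\sigma), \qquad P_t = \{ \sigma \mid 0 < \nu_t(\sigma) < 1\}, \qquad \delta_t = \sum_{\sigma \in P_t} \left(1 - \frac{1}{e_{\sigma}} \right). \]
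Then $\sum_t m_t = v(N \fa)$. The sets $P_t$ are pairwise disjoint, so $\sum_t \delta_t \leq v(\Delta_K)$. Theorem \ref{LOCAL} therefore follows from the two inequalities
\begin{equation}
\label{LAYERS}
i(\fa) \gg \ell^{\, \sum_t r_t},
\end{equation}
\begin{equation}
\label{ONELAYER}
2n r_t + \delta_t \geq 3 m_t \quad \text{for all } t \geq 0.
\end{equation}
\\
Step 1: We prove (\ref{LAYERS}). Filter $(\OO_K/\fa)^{\times}$ by the images of the groups $1 + \ell^t \OO_{K,\ell}$. For $t \geq 1$ the map $1 + \ell^t y \mapsto y$ identifies the $t$th graded piece with $\OO_{K,\ell}/\fa_t$. Since
\[ N_{\Phi}(1 + \ell^t x) \equiv 1 + \ell^t \Tr_{\Phi} x \pmod{\ell^{t+1}}, \]
this piece contributes a factor of at least $\ell^{r_t}$ to $i(\fa)$.

The top piece is $(\OO_{K,\ell}/\fa_0)^{\times}$. The reflex norm defines a homomorphism of algebraic groups over $\F_{\ell}$ from the unit group of $\OO_M/\ell \OO_M$ to that of $\OO_{K,\ell}/\fa_0$. Its differential is $\Tr_{\Phi}$, so its kernel has dimension at most $\# G - r_0$. The kernel is an open subset of a subvariety of affine $\# G$-space defined by boundedly many equations of bounded degree. By B\'ezout's theorem it has $\ll \ell^{\# G - r_0}$ points over $\F_{\ell}$. Since $\# (\OO_M/\ell \OO_M)^{\times} \geq (\ell-1)^{\# G}$, the top piece contributes a factor $\gg \ell^{r_0}$.
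\\ \\
Step 2: We compute $r_t$. From now on $t$ is fixed, and we drop it from $\nu_t$, $r_t$, $m_t$, $P_t$ and $\delta_t$. Let $W$ be the valuation ring of the completed maximal unramified extension of $\Q_{\ell}$. The valuation ring of the compositum of $M$ with $W[\frac{1}{\ell}]$ is $W[\pi]$, where $\pi^e = \ell$. The group $I$ acts on it, and $\theta(\tau) = \tau(\pi)/\pi$ is a character of $I$ of order $e$. Say that a function $f$ on an $I$-set has \textbf{weight} $j$ if $f(\tau \sigma) = \theta(\tau)^j f(\sigma)$ for all $\tau \in I$ and all $\sigma$.

The map $x \mapsto (\sigma x)_{\sigma}$ identifies $\OO_K \otimes W$ with the ring of $I$-equivariant functions $f: \Sigma \to W[\pi]$. These are the sums
\[ f = \sum_{j=0}^{e-1} \pi^j f_j, \qquad f_j: \Sigma \to W \text{ of weight } j. \]
Such an $f$ lies in $\fa_t \otimes W$ iff each $f_j$ vanishes modulo $\ell$ on the set
\[ S_j = \{ \sigma \in \Sigma \mid \nu(\sigma) > j/e \}. \]
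The ring $\OO_M \otimes W$ has the same description with $G$ in place of $\Sigma$. By (\ref{TRACE}), $\Tr_{\Phi}$ sends a function $f$ on $G$ to $\sum_{\gamma} f(\gamma) u_{\gamma}$. This operation preserves weights, because $u_{\tau \gamma}(\tau \sigma) = u_{\gamma}(\sigma)$. Let $Y$ be the space of functions $\Sigma \to \overline{\F}_{\ell}$ spanned by the $u_{\gamma}$, and let $Y = \bigoplus_{j=0}^{e-1} Y_j$ be its decomposition by weight. We conclude that
\begin{equation}
\label{RANK}
r = \sum_{j=0}^{e-1} \dim \left( Y_j|_{S_j} \right).
\end{equation}
\\
Step 3: We prove (\ref{ONELAYER}). We may assume $m > 0$. Then $S_0$ is nonempty, and since $Y_0$ contains the constant functions, $r \geq 1$. Let
\[ S = \{ \sigma \mid \nu(\sigma) = 1 \}, \qquad s = \# S, \qquad p = \sum_{\sigma \in P} \nu(\sigma), \]
so that $m = s + p \leq 2n$. For $\sigma \in P$ we have $\nu(\sigma) \leq 1 - 1/e_{\sigma}$, whence $p \leq \delta$. Every $S_j$ contains $S$, so (\ref{RANK}) and Lemma \ref{THREE} give $r \geq \min(3,s)$. If $r \geq 3$, then (\ref{ONELAYER}) is clear. Three cases remain.
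\\ \\
Case 1: Suppose $r = 2$, so $s \leq 2$. As $p \leq \delta$, it suffices to show that $3s + 2p \leq 4n$. If $P$ is empty, this holds because $n \geq 2$. Otherwise $P$ is a nonempty union of $I$-orbits, so $p \leq \delta \leq \# P - 1 \leq 2n - s - 1$. Then $3s + 2p \leq 4n + s - 2 \leq 4n$.
\\ \\
Case 2: Suppose $r = 1$ and $S = \{\sigma\}$, so that $I$ fixes $\sigma$. By (\ref{RANK}), every element of $Y_0$ is constant on $S_0 = S \cup P$. Suppose there is $\sigma' \in P$, and choose $\gamma$ with $u_{\gamma}(\sigma) = 0$ and $u_{\gamma}(\sigma') = 1$. The function $\sum_{\tau \in I} u_{\tau \gamma}$ lies in $Y_0$ and vanishes at $\sigma$. Its value at $\sigma'$ is an integer between $1$ and $e < \ell$, a contradiction. So $P$ is empty, and $3m = 3 \leq 2n$.
\\ \\
Case 3: Suppose $r = 1$ and $S$ is empty. By (\ref{RANK}), $Y_j$ vanishes on $S_j$ for $0 < j < e$. We claim that $\nu(\sigma) \leq \frac{1}{2}$ for all $\sigma$. Suppose that $\nu(\sigma) > \frac{1}{2}$. Then $\sigma \in S_j$ for all $j \leq \frac{e}{2}$. Also $e_{\sigma} \geq 2$, since $\sigma \in P$, so some $u_{\gamma}$ is nonconstant on the orbit of $\sigma$. Hence one of the Fourier coefficients
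\[ c_j = \sum_{\tau \in I} \theta(\tau)^{-j} u_{\gamma}(\tau \sigma) \in \Z[\mu_e] \subset W, \qquad 0 < j < e, \]
is nonzero. As $c_j$ and $c_{e-j}$ are Galois conjugate, we may take $j \leq \frac{e}{2}$. The norm of $c_j$ is a nonzero integer of absolute value at most $e^e < \ell$, so $c_j$ is a unit of $W$. But $c_j/e$ reduces to the value at $\sigma$ of the weight $j$ component of $u_{\gamma}$, and $\sigma \in S_j$. This contradiction proves the claim. It follows that $m = p \leq n$, and so $3m = 2m + p \leq 2n + \delta$.
\\ \\
Theorem \ref{LOCAL} is now proved for all $\ell$. \qed

\section{The Two-Thirds Theorem}

\subsection{Simple Factors of Dimension at Least Two}

\begin{thm}
\label{SIMPLE}
Let $B_{/F}$ be a geometrically simple CM abelian variety of dimension $n \geq 2$ over a number field of degree $d$. Then $\# B(F)[\tors] \ll d^{\frac{2n}{3} + \eps}$.
\end{thm}
\begin{proof}
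Let $(K,\Phi)$ be the type of $B$, and put $L = M \cdot F(B[3])$. Then $[L:\Q] \ll d$, and Fact \ref{CM}b) applies to $B_{/L}$. Let $\fa$ be the torsion ideal, and write it as a product of ideals $\fa^{(\ell)}$ of $\ell$-power norm. By Lemma \ref{MAXORDER}, $\# B(F)[\tors] \leq N \fa$.

The group $U = \{ t \in U_0 \mid t \equiv 1 \bmod \fa \}$ contains $\rho(\fg_L)$. So Lemma \ref{DEGREE}, Proposition \ref{CLASS} and Theorem \ref{LOCAL} give
\[ d \gg h_{\Phi} \prod_{\ell \mid N \fa} i(\fa^{(\ell)}) \gg |\Delta_K|^{\frac{1}{2n} - \eps} \cdot \frac{(N\fa)^{\frac{3}{2n} - \eps}}{|\Delta_K|^{\frac{1}{2n}}} = |\Delta_K|^{-\eps} (N \fa)^{\frac{3}{2n} - \eps}. \]
Here $(N\fa)^{-\eps}$ absorbs the constant in Theorem \ref{LOCAL}, which occurs $\omega(N \fa)$ times. Finally, $|\Delta_K| \ll d^{4n}$ by Corollary \ref{DISC}.
\end{proof}

\begin{remark}
The exponent is optimal for $n = 2$. Indeed, $\TT$ then has dimension $3$, so a fixed simple CM surface acquires $\ell^4$ torsion points in degree $\ll \ell^3$. We do not claim optimality for simple varieties with $n \geq 3$.
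\end{remark}

\subsection{Forms of Powers of an Elliptic Curve}
\textbf{} \\ \\ \noindent
When the CM field is imaginary quadratic and is not contained in $F$, adjoining it to $F$ would discard the hypothesis, and Lemma \ref{MAXORDER} is not available over $F$ itself. We work instead with the Tate module of $A$ as it stands.

\begin{thm}
\label{ELLIPTIC}
Let $F$ have degree $d$, and let $A_{/F}$ be geometrically isogenous to the $g$th power of an elliptic curve with CM field $K$. \\
a) We have $\# A(F)[\tors] \ll d^{g + \eps}$. \\
b) Suppose $K \not\subset F$, and let $N$ be the exponent of $A(F)[\tors]$. Then
\[ N \ll d^{\frac{2}{3} + \eps} \quad \text{and} \quad \# A(F)[\tors] \leq 4^g N^g. \]
\end{thm}
\begin{proof}
Put $\Delta = \Delta_K$ and $L = K \cdot F(A[3])$. By Fact \ref{CM}d), $A$ is $L$-isogenous to $E^g$ for an elliptic curve $E_{/L}$. Identify $K$ with the center of $\End(A_{/L}) \otimes \Q$. Then $\fg_L$ acts on each $V_{\ell} A$ by scalars, through the character $\rho: \fg_L \to \widehat{\OO}_K^{\times}$ of $E$. The compact group $\rho(\fg_L)$ is the intersection of the open subgroups containing it. So Lemma \ref{DEGREE} and Proposition \ref{CLASS} show that it is open and that
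\begin{equation}
\label{INDEX}
d \gg |\Delta|^{\frac{1}{2} - \eps} \, [\widehat{\OO}_K^{\times} : \rho(\fg_L)].
\end{equation}
a) Let $\fa$ be the torsion ideal. The index in (\ref{INDEX}) is at least $\# (\OO_K/\fa)^{\times} \gg (N \fa)^{1 - \eps}$. Now apply Lemma \ref{MAXORDER}. \\
b) Step 1: For a prime $\ell$ and $\gamma \in \fg_L$, write
\[ \rho_{\ell}(\gamma) - 1 = \frac{x_{\gamma} + y_{\gamma} \sqrt{\Delta}}{2}, \qquad x_{\gamma}, y_{\gamma} \in \Z_{\ell}. \]
Let $a_{\ell}$ be the power of $\ell$ which generates the same ideal of $\Z_{\ell}$ as all the $x_{\gamma}$, and define $b_{\ell}$ in the same way from the $y_{\gamma}$. Since $\rho(\fg_L)$ is open, these ideals are nonzero, and $a = \prod a_{\ell}$ and $b = \prod b_{\ell}$ are positive integers. Give $\OO_{K,\ell}$ its Haar measure of mass $1$. Then $\rho_{\ell}(\fg_L)$ has measure at most $2/(a_{\ell} b_{\ell})$, and $\OO_{K,\ell}^{\times}$ has measure at least $\frac{1}{4}$. So the index in (\ref{INDEX}) is at least $ab/8^{\omega(ab)}$, and
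\begin{equation}
\label{AB}
a b \sqrt{|\Delta|} \ll d^{1 + \eps}.
\end{equation}
Step 2: Choose $\tau \in \fg_F$ acting nontrivially on $K \subset \overline{F}$. The center of the endomorphism algebra acts on the tangent space of $A$ by scalars, so $\tau$ acts on this center by complex conjugation. Thus $\tau z \tau^{-1} = \overline{z}$ on $V = V_{\ell} A$ for all $z \in K \otimes \Q_{\ell}$.

Put $\Lambda = T_{\ell} A$, and write $A(F)[\ell^{\infty}] = \Lambda'/\Lambda$ with $\Lambda' \subset V$ a lattice. Let
\[ J = \{ z \in K \otimes \Q_{\ell} \mid z \Lambda' \subset \Lambda \}. \]
This is a $\Z_{\ell}$-module containing every $\rho_{\ell}(\gamma) - 1$. It is closed under multiplication, since $\Lambda \subset \Lambda'$. It is closed under complex conjugation, since $\tau$ preserves both lattices. Hence it contains every $x_{\gamma}$ and every $y_{\gamma} \sqrt{\Delta}$. It therefore contains $a_{\ell}$ and $b_{\ell} \sqrt{\Delta}$, and so also $b_{\ell}^2 \Delta$. Letting $\ell$ vary, we find that $N \mid a$ and $N \mid b^2 \Delta$. By (\ref{AB}),
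\[ N^{3/2} \leq a b \sqrt{|\Delta|} \ll d^{1+\eps}. \]
Step 3: Let $V_1 \subset V$ be the $\Q_{\ell}$-subspace given by the sum of the generalized eigenspaces of $\tau$ for the eigenvalues $\alpha$ with $|\alpha - 1|_{\ell} < |2|_{\ell}$. This inequality cannot hold for both $\alpha$ and $-\alpha$, and $\sqrt{\Delta}$ conjugates $\tau$ to $-\tau$. So $\dim V_1 \leq g$. It follows that the intersection of $\Lambda'/\Lambda$ with $V_1/(V_1 \cap \Lambda)$ has order at most $|N|_{\ell}^{-g}$. The quotient of $\Lambda'/\Lambda$ by this intersection embeds in the kernel of $\tau - 1$ on $V/(V_1 + \Lambda)$, which has order
\[ |\det(\tau - 1; V/V_1)|_{\ell}^{-1} \leq |2|_{\ell}^{-2g}. \]
Multiplying over all $\ell$ gives $\# A(F)[\tors] \leq 4^g N^g$.
\end{proof}

\subsection{Proof of the Elliptic Factor Theorem}
\textbf{} \\ \\ \noindent
If $B \subset A$ is an abelian subvariety defined over $F$, then $B$ and $A/B$ have CM, and
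\begin{equation}
\label{DEVISSAGE}
\# A(F)[\tors] \leq \# B(F)[\tors] \cdot \# (A/B)(F)[\tors].
\end{equation}
Both the dimension and $k$ are additive in this situation. We argue by induction on $g$.

Suppose that $A_{/\overline{F}}$ contains an elliptic curve with CM field $K$. Let $B$ be the sum of all such curves. It is stable under $\fg_F$, hence defined over $F$. All elliptic curves over $\overline{F}$ with CM field $K$ are isogenous, so Theorem \ref{ELLIPTIC} applies to $B$. If $K \subset F$, then $k(B/F) = \dim B$ and part a) gives the required bound for $B$. If $K \not\subset F$, then part b) gives it. We conclude by (\ref{DEVISSAGE}) and the induction hypothesis for $A/B$.

Suppose instead that $A_{/\overline{F}}$ contains no elliptic curve. By Fact \ref{CM}d), all of its abelian subvarieties are defined over $F(A[3])$, a field of degree $\ll d$. Over this field $A$ has a filtration whose quotients are geometrically simple of dimension at least two. Now (\ref{DEVISSAGE}) and Theorem \ref{SIMPLE} give $\# A(F)[\tors] \ll d^{2g/3+\eps}$.

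This proves Theorem \ref{FACTOR}. If $F$ contains no imaginary quadratic field, then $k = 0$, and Theorem \ref{MAIN}a) follows. \qed

\subsection{Sharpness}
\textbf{} \\ \\ \noindent
We use the following construction.

\begin{prop}(Bourdon--Clark--Stankewicz \cite[Cor. 5.8]{BCS17})
\label{EXAMPLE}
Let $\ell \equiv 3 \pmod{4}$ be prime, let $K = \Q(\sqrt{-\ell})$ have class number $h_K$, and put
\[ F_{\ell} = \Q\left(j(\C/\OO_K), \cos \tfrac{2\pi}{\ell}\right). \]
Then $[F_{\ell}:\Q] = h_K \frac{\ell-1}{2}$ is odd, and some elliptic curve $E_{\ell}$ over $F_{\ell}$ with CM by $\OO_K$ has an $F_{\ell}$-rational point of order $\ell$.
\end{prop}
\noindent
Since $h_K \ll \sqrt{\ell} \log \ell$, we have $[F_{\ell}:\Q] \ll \ell^{3/2} \log \ell$. The variety $E_{\ell}^g$ has at least $\ell^g$ rational torsion points. This proves Theorem \ref{MAIN}b), and it shows that Theorem \ref{FACTOR} is optimal for $k = 0$. For $k = g$, let $E$ be the curve $y^2 = x^3 + x$. Then $E^g$ has at least $\ell^{2g}$ torsion points over $\Q(i,E[\ell])$, a field of degree at most $2 \ell^2$.

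\section{Fields With Many Real Places}

\subsection{The Ratio of Real to Imaginary Periods}
\textbf{} \\ \\ \noindent
It is known that a real place reduces the isogeny theorem for elliptic curves to the matrix lemma; see the introduction to \cite{GR14}. We use real places in a similar way, through an invariant which does not depend on a polarization.

Let $A_{/\R}$ be an abelian variety with real Lie algebra $\ft$ and period lattice $\Lambda \subset \ft \oplus i \ft$. Put $\Lambda^+ = \Lambda \cap \ft$ and $\Lambda^- = \Lambda \cap i \ft$, so that
\begin{equation}
\label{PLUSMINUS}
2 \Lambda \subset \Lambda^+ \oplus \Lambda^- \subset \Lambda.
\end{equation}
The \textbf{period ratio} of $A$ is
\[ Q(A) = \frac{\operatorname{covol}(\Lambda^+)}{\operatorname{covol}(i \Lambda^-)}, \]
where both covolumes are computed with the same Haar measure on $\ft$. It is multiplicative on products.

\begin{lemma}
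\label{RATIO}
Let $A_{/\R}$ have dimension $g$. \\
a) If $\Gamma \subset A(\R)$ is a finite subgroup, then $Q(A)/Q(A/\Gamma) \gg \# \Gamma$. \\
b) The dual abelian variety satisfies $Q(A^{\vee}) \asymp Q(A)$. \\
c) Suppose $A$ has a principal polarization defined over $\R$, with shortest nonzero period of length $\lambda$. Then $Q(A)^{\pm 1} \ll \lambda^{-2g}$.
\end{lemma}
\begin{proof}
a) Write $\Gamma = \Lambda_1/\Lambda$. For $z \in \Lambda_1$ we have $z - \overline{z} \in \Lambda$, so $[\Lambda_1^-:\Lambda^-] \leq 2^g$. By (\ref{PLUSMINUS}), $[\Lambda_1^+:\Lambda^+][\Lambda_1^-:\Lambda^-] \asymp \# \Gamma$. It remains to note that
\[ Q(A)/Q(A/\Gamma) = [\Lambda_1^+:\Lambda^+]/[\Lambda_1^-:\Lambda^-]. \]
b) The Riemann form $H$ of a polarization defined over $\R$ restricts to a Euclidean inner product on $\ft$. Write $*$ for the dual of a lattice in $\ft$. The polarization identifies the real Lie algebra of $A^{\vee}$ with $\ft$, and its period lattice with the dual of $\Lambda$ under $\Imag H$. By (\ref{PLUSMINUS}), this has bounded index in the dual of $\Lambda^+ \oplus \Lambda^-$, which is $(i\Lambda^-)^* \oplus i (\Lambda^+)^*$. Passing to the Euclidean dual inverts covolumes, and the claim follows. \\
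c) For the Euclidean structure defined by $H$, the lattice $\Lambda$ has covolume $1$, and $\ft$ is orthogonal to $i \ft$. So $\operatorname{covol}(\Lambda^+) \operatorname{covol}(i\Lambda^-) \asymp 1$. Each factor is $\gg \lambda^g$ by Minkowski's theorem.
\end{proof}

\begin{cor}
\label{SUM}
Let $A_{/F}$ be a $g$-dimensional abelian variety over a number field of degree $d$. Then
\[ \sum_{\sigma: F \hookrightarrow \R} Q(A_{\sigma})^{\pm 1/g} \ll d \max(1,\hF(A)). \]
\end{cor}
\begin{proof}
By Zarhin's trick \cite{Za85}, $Z = (A \times A^{\vee})^4$ has a principal polarization over $F$. It has dimension $8g$ and height $8 \hF(A)$. Let $\lambda_{\sigma}$ be the length of a shortest nonzero period of $Z_{\sigma}$. For real $\sigma$, parts b) and c) of Lemma \ref{RATIO} give
\[ Q(A_{\sigma})^{\pm 8} \asymp Q(Z_{\sigma})^{\pm 1} \ll \lambda_{\sigma}^{-16g}. \]
Thus $Q(A_{\sigma})^{\pm 1/g} \ll \lambda_{\sigma}^{-2}$. Apply Theorem \ref{PERIOD}a) to $Z$.
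\end{proof}

\subsection{Proof of the Real Places Theorem}
\textbf{} \\ \\ \noindent
a) Put $\Gamma = A(F)[\tors]$, $A' = A/\Gamma$ and $x = (\# \Gamma)^{1/2g}$. By Lemma \ref{RATIO}a), for each real embedding $\sigma$ we have
\[ x \ll Q(A_{\sigma})^{1/2g} Q(A'_{\sigma})^{-1/2g} \leq Q(A_{\sigma})^{1/g} + Q(A'_{\sigma})^{-1/g}. \]
Sum over the $r$ real embeddings and apply Corollary \ref{SUM} to $A$ and to $A'$. Since $\hF(A') \leq \hF(A) + \frac{1}{2} \log \# \Gamma$, we get
\[ x \ll \frac{d}{r} \left( \max(1,\hF(A)) + \log x \right). \]
Hence $x \ll \frac{d}{r} \max(1,\hF(A),\log \frac{d}{r})$.
\\ \\
b) In view of part a) and Theorem \ref{MAIN}a), it is enough to show that
\[ \max(1,\hF(A)) \ll d^{\eps}. \]
By Fact \ref{CM}, over a field of degree $\ll d$ the variety $A$ is isogenous to a product $B$ of geometrically simple varieties with CM by maximal orders. Theorem \ref{HEIGHT} and Corollary \ref{DISC} give $\max(1,\hF(B)) \ll d^{\eps}$. The Masser--W\"ustholz isogeny theorem \cite{MW95}, in the form stated in \cite[\S 2]{Ts18}, provides an isogeny $B \to A$ of degree $\ll \max(d,\hF(B))^C$ with $C$ bounded. So $\hF(A) \leq \hF(B) + O(\log 2d)$.
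\\ \\
c) The field $F_{\ell} \subset \R$ of Proposition \ref{EXAMPLE} is Galois of degree $\frac{\ell-1}{2}$ over $\Q(j(\C/\OO_K))$, so it has at least $\frac{\ell-1}{2}$ real places. Thus $d/r \leq h_K \ll \ell^{1/2+\eps}$. The variety $E_{\ell}^g$ has at least $\ell^g$ rational torsion points, and its height is $\ll \ell^{\eps}$ by Theorem \ref{HEIGHT}. \qed

\begin{thebibliography}{AGHM18}

\bibitem[AGHM18]{AGHM18} F. Andreatta, E.Z. Goren, B. Howard and K. Madapusi Pera, \emph{Faltings heights of abelian varieties with complex multiplication}. Ann. of Math. 187 (2018), 391--531.

\bibitem[Ao95]{Ao95} N. Aoki, \emph{Torsion points on abelian varieties with complex multiplication}. Algebraic cycles and related topics (Kitasakado, 1994), World Scientific, 1995, 1--22.

\bibitem[Au13]{Au13} P. Autissier, \emph{Un lemme matriciel effectif}. Math. Z. 273 (2013), 355--361.

\bibitem[BP05]{BP05} M. Baker and C. Petsche, \emph{Global discrepancy and small points on elliptic curves}. Int. Math. Res. Not. (2005), 3791--3834.

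\bibitem[BC20a]{BC20a} A. Bourdon and P.L. Clark, \emph{Torsion points and Galois representations on CM elliptic curves}. Pacific J. Math. 305 (2020), 43--88.

\bibitem[BC20b]{BC20b} A. Bourdon and P.L. Clark, \emph{Torsion points and isogenies on CM elliptic curves}. J. Lond. Math. Soc. 102 (2020), 580--622.

\bibitem[BCP17]{BCP17} A. Bourdon, P.L. Clark and P. Pollack, \emph{Anatomy of torsion in the CM case}. Math. Z. 285 (2017), 795--820.

\bibitem[BCS17]{BCS17} A. Bourdon, P.L. Clark and J. Stankewicz, \emph{Torsion points on CM elliptic curves over real number fields}. Trans. Amer. Math. Soc. 369 (2017), 8457--8496. Numbering as in arXiv:1411.2742.

\bibitem[CP15]{CP15} P.L. Clark and P. Pollack, \emph{The truth about torsion in the CM case}. C. R. Math. Acad. Sci. Paris 353 (2015), 683--688.

\bibitem[CP17]{CP17} P.L. Clark and P. Pollack, \emph{The truth about torsion in the CM case, II}. Q. J. Math. 68 (2017), 1313--1333.

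\bibitem[GR14]{GR14} \'E. Gaudron and G. R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}. Comment. Math. Helv. 89 (2014), 343--403.

\bibitem[GR18]{GR18} \'E. Gaudron and G. R\'emond, \emph{Torsion des vari\'et\'es ab\'eliennes CM}. Proc. Amer. Math. Soc. 146 (2018), 2741--2747.

\bibitem[MW95]{MW95} D. Masser and G. W\"ustholz, \emph{Factorization estimates for abelian varieties}. Publ. Math. IH\'ES 81 (1995), 5--24.

\bibitem[Ra07]{Ra07} N. Ratazzi, \emph{Borne sur la torsion dans les vari\'et\'es ab\'eliennes de type CM}. Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 951--983.

\bibitem[Ri80]{Ri80} K.A. Ribet, \emph{Division fields of abelian varieties with complex multiplication}. M\'em. Soc. Math. France 2 (1980), 75--94.

\bibitem[ST68]{ST68} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}. Ann. of Math. 88 (1968), 492--517.

\bibitem[Sh98]{Sh98} G. Shimura, \emph{Abelian varieties with complex multiplication and modular functions}. Princeton University Press, 1998.

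\bibitem[Si88]{Si88} A. Silverberg, \emph{Torsion points on abelian varieties of CM-type}. Compositio Math. 68 (1988), 241--249.

\bibitem[Si92]{Si92} A. Silverberg, \emph{Fields of definition for homomorphisms of abelian varieties}. J. Pure Appl. Algebra 77 (1992), 253--262.

\bibitem[Ts18]{Ts18} J. Tsimerman, \emph{The Andr\'e--Oort conjecture for $\mathcal{A}_g$}. Ann. of Math. 187 (2018), 379--390.

\bibitem[UY14]{UY14} E. Ullmo and A. Yafaev, \emph{Galois orbits and equidistribution of special subvarieties: towards the Andr\'e--Oort conjecture}. Ann. of Math. 180 (2014), 823--865.

\bibitem[YZ18]{YZ18} X. Yuan and S.-W. Zhang, \emph{On the averaged Colmez conjecture}. Ann. of Math. 187 (2018), 533--638.

\bibitem[Za85]{Za85} Yu.G. Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}. Invent. Math. 79 (1985), 309--321.

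\bibitem[Zh98]{Zh98} S.-W. Zhang, \emph{Equidistribution of small points on abelian varieties}. Ann. of Math. 147 (1998), 159--165.

\end{thebibliography}

\end{document}
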